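\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\sym}{Sym}

\title[On the proof of Touikan's criterion]{On the proof of Touikan's criterion for completing a commensuration, and normal virtual retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Touikan determined when two groups that share a finite index subgroup $H$ can be embedded with finite index in a third group, by embeddings that agree on $H$. We give a short elementary proof of his criterion. A count of orbits makes the two groups act on a single set, and a determinant then supplies the normal subgroup to be factored out. The proof uses no amalgamated products, free groups or module theory. The same determinant also gives the theorem on normal virtual complements of normal virtual retracts.
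\end{abstract}
\maketitle

\section{Introduction}

By Leighton's theorem \cite{Lei}, finite graphs with isomorphic universal covers share a finite cover. Bass and Kulkarni \cite{BK} reproved this by placing both fundamental groups, with finite index, inside one larger group. Touikan \cite{Tou} showed that some common covers cannot be found in this way, and was led to a question about arbitrary groups.

\begin{question}
Let $H$ be a finite index subgroup of both $G_1$ and $G_2$. When do $G_1$ and $G_2$ have embeddings with finite index in a single group $K$ that agree on $H$?
\end{question}

The data $G_1\geq H\leq G_2$ form a \emph{commensuration}, and such a pair of embeddings is a \emph{completion} of it. One also says that the commensuration is induced by a \emph{co-commensuration}. The answer is the main theorem of \cite{Tou}. It requires no finite generation.

\begin{mainthm}[Touikan]\label{thm:main}
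A commensuration $G_1\geq H\leq G_2$ has a completion if and only if some finite index subgroup $N\leq H$ is normal in both $G_1$ and $G_2$, and the images of $G_1$ and $G_2$ in $\out(N)$ generate a finite group.
\end{mainthm}

Necessity is easy. The proof of sufficiency in \cite[\S4]{Tou} takes place in $G_1*_HG_2$, whose quotient by $N$ is virtually free by \cite{KPS}. A free subgroup is lifted, untwisted so that it commutes with $N$, and shrunk so that its product with $N$ is normal. It must then be corrected once more to become normal itself, and this is the hardest step. Minasyan's appendix to \cite{Tou} shortens that step by abelianizing a centralizer and reducing to \cite[Lemma 4.2]{Min}, which rests on Maschke's theorem. Cusinato \cite{Cus} follows the same route for pro-$\mathcal C$ groups, and finds the invariant complement by averaging a section.

Our proof avoids the amalgamated product and has two steps. First, we make $G_1$ and $G_2$ act freely on one set, whose points are labelled by automorphisms of $N$ (Lemma~\ref{lem:action}). Let $P$ be the permutation group they generate. The labels force a finite index subgroup of the centralizer of $N$ in $P$ to consist of ``diagonal matrices'', of some finite size $m$, with entries in the center of $N$. Second, we factor out a power of the image of
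\[
c\longmapsto c^m(\det c)^{-1}
\]
(Lemma~\ref{lem:det}). There is nothing to lift, untwist or abelianize, and the normality of this image is immediate from the formula.

The second step also proves the other main theorem of \cite{Tou}, which is credited there to Minasyan and answers \cite[Question 4.9]{MM}. Recall that a \emph{virtual retract} of $G$ is a retract of a finite index subgroup of $G$.

\begin{mainthm}[Touikan--Minasyan]\label{thm:retract}
Let $N\lhd G$ be a virtual retract with $G/N$ finitely generated, and let $H$ be a finite index subgroup of $G$ containing $N$. Then $H$ contains a finitely generated subgroup $M\lhd G$ with $M\cap N=\{1\}$ and $[G:MN]<\infty$. In particular, $MN=M\times N$.
\end{mainthm}

The ingredients have classical sources. Without its labels, Lemma~\ref{lem:action} is B.~H.~Neumann's permutational product \cite{Neu}. The determinant is modelled on the transfer. The displayed map is the usual projection of a permutation module onto its vectors of sum zero, with the denominator cleared. The idea of working in the centralizer of $N$, where only the center causes trouble, is taken from \cite{Tou} and its appendix. There is also an older amalgamation theorem for group extensions, due to Hickin \cite{Hic}. We have not been able to consult that paper. It may overlap with Theorem~\ref{thm:main} or Lemma~\ref{lem:action}, and we claim no priority over it.

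Beyond the isomorphism theorems, the proofs use only two textbook facts. A finite index subgroup of a finitely generated group is finitely generated, and the torsion subgroup of a finitely generated abelian group is finite.

\section{Commensurations and out-finiteness}

Whenever $N$ is a normal subgroup of a group $G$, we write $\alpha\colon G\to\aut(N)$ for conjugation, so that $\alpha(g)(n)=gng^{-1}$ and $\alpha(N)=\inn(N)$.

A commensuration is formally a pair of monomorphisms $H\to G_i$ with images of finite index. We regard them as inclusions. Suppose that a finite index subgroup $N\leq H$ is normal in $G_1$ and in $G_2$, and put
\[
A=\langle\alpha(G_1),\alpha(G_2)\rangle\leq\aut(N).
\]
Following \cite{Tou}, we call the commensuration \emph{out-finite over $N$} if $A/\inn(N)$ is finite. This is the condition in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:necessary}
A commensuration that has a completion is out-finite over some $N$.
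\end{prop}

\begin{proof}
Regard $G_1$ and $G_2$ as subgroups of the completing group $K$, and let $N$ be the normal core of $H$ in $K$. Then $N$ has finite index in $K$ and is normal in both $G_i$. Moreover $A\leq\alpha(K)$, and $\alpha(K)/\inn(N)$ is a quotient of the finite group $K/N$.
\end{proof}

\section{A common action from a count of labelled orbits}

\begin{defn}
Let $N\lhd G$, and let $G$ act on a nonempty set $X$. A \emph{labelling} of the action is a map $\lambda\colon X\to\aut(N)$ such that
\begin{equation}\label{eq:label}
\lambda(gx)=\alpha(g)\lambda(x)\qquad\text{for all }g\in G,\ x\in X.
\end{equation}
\end{defn}

\begin{lem}\label{lem:action}
Let $G_1\geq H\leq G_2$ be out-finite over $N$. Then $G_1$ and $G_2$ have free actions on one nonempty set $X$ that agree on $H$, have finitely many $N$-orbits, and have a common labelling.
\end{lem}

\begin{proof}
Let $R$ be a transversal for $\inn(N)$ in $A$. It is finite by hypothesis. Put $d_i=[G_i:H]$ and
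\[
X_1=G_1\times R\times\{1,\dots,d_2\},\qquad X_2=G_2\times R\times\{1,\dots,d_1\}.
\]
Let $G_i$ act on $X_i$ by left multiplication in the first coordinate. This action is free, has finitely many $N$-orbits, and has the labelling $\lambda(g,r,j)=\alpha(g)r$.

The $H$-orbits in $X_i$ are the sets $Ht\times\{r\}\times\{j\}$, where $t$ runs through a right transversal for $H$ in $G_i$. Since $N\leq H$, every element of the coset $\inn(N)\alpha(t)r$ occurs as a label in this orbit. Choose as base point of the orbit a point whose label is the representative in $R$ of that coset. For fixed $t$ and $j$, as $r$ runs through $R$, the coset runs exactly once through the group $A/\inn(N)$. There are $d_1d_2$ pairs $(t,j)$. So in each of $X_1$ and $X_2$, every element of $R$ labels exactly $d_1d_2$ base points.

Hence there is a label-preserving bijection $x\mapsto x'$ from the base points of $X_1$ to those of $X_2$. As $H$ acts freely, $hx\mapsto hx'$ is an $H$-equivariant bijection $X_1\to X_2$, and it preserves labels by \eqref{eq:label}. Use it to identify $X_1$ and $X_2$ with one set $X$.
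\end{proof}

\section{Completing a commensuration with a determinant}

\begin{lem}[Determinant lemma]\label{lem:det}
Let $N\lhd P\leq\sym(X)$, with $P/N$ finitely generated. Suppose that the action of $P$ has a labelling, and that $N$ acts freely with finitely many orbits. Then there is a subgroup $M\lhd P$ that preserves each $N$-orbit and satisfies $M\cap N=\{1\}$ and $[P:MN]<\infty$.
\end{lem}

\begin{proof}
Let $Y$ be the set of $N$-orbits and let $m=|Y|$. The kernel $P_0$ of the action of $P$ on $Y$ has finite index and contains $N$. Let $C\lhd P$ be the centralizer of $N$ in $P_0$, so that $Z=C\cap N$ is the center of $N$.

If $p\in P_0$ and $x\in X$, then $px=nx$ for a unique $n\in N$. Comparing labels gives
\begin{equation}\label{eq:inner}
\alpha(p)=\alpha(n).
\end{equation}
Thus $n^{-1}p\in C$, and so $P_0=NC$. Consequently $C/Z\cong P_0/N$ is finitely generated, since $P_0/N$ has finite index in $P/N$.

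Now take $p=c\in C$. Then \eqref{eq:inner} says that $n\in Z$. Since $c$ and $n$ both commute with $N$, they agree on the whole orbit $y=Nx$. So $c$ acts on each $y\in Y$ as a unique element $c_y\in Z$, and $c\mapsto(c_y)_{y\in Y}$ is an injective homomorphism $C\to Z^Y$. In particular $C$ is abelian. Define a homomorphism $\det\colon C\to Z$ by $\det c=\prod_{y\in Y}c_y$. For $p\in P$, the element $pcp^{-1}$ acts on the orbit $py$ as $pc_yp^{-1}$. Therefore
\begin{equation}\label{eq:det}
\det(pcp^{-1})=p(\det c)p^{-1},\qquad\text{and}\qquad\det z=z^m\quad\text{for }z\in Z.
\end{equation}

Consider the endomorphism
\[
\theta(c)=c^m(\det c)^{-1}
\]
of $C$. By \eqref{eq:det}, it commutes with conjugation by $P$, it kills $Z$, and $\det\theta(c)=1$ for all $c$. So $\theta(C)$ is normal in $P$, and it is finitely generated because it is a quotient of $C/Z$. Let $k$ be the order of its torsion subgroup, and put
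\[
M=\{\theta(c)^k: c\in C\}.
\]
This is a torsion-free normal subgroup of $P$. It lies in $C$, so it preserves each $N$-orbit.

If $z\in M\cap N$, then $z\in Z$ and $z^m=\det z=1$, so $z=1$. Finally, $c^{mk}=\theta(c)^k(\det c)^k$ lies in $MZ$ for every $c\in C$. The finitely generated abelian group $C/MZ$ is therefore finite. It maps onto $P_0/MN$, so $[P:MN]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. Conversely, suppose that the commensuration is out-finite over $N$. The actions in Lemma~\ref{lem:action} give embeddings of $G_1$ and $G_2$ in $\sym(X)$ that agree on $H$. Let $P$ be the group generated by the two images. Then $N\lhd P$, and $P/N$ is generated by the finite groups $G_1/N$ and $G_2/N$. Equation \eqref{eq:label} holds for the elements of $G_1$ and $G_2$, hence for their products, so $\lambda$ is a labelling for $P$. Let $M$ be given by Lemma~\ref{lem:det}, and put $K=P/M$.

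Suppose that $g\in G_i\cap M$, and pick $x\in X$. Then $gx=nx$ for some $n\in N$. As $G_i$ acts freely, $g=n\in M\cap N=\{1\}$. So the maps $G_i\to K$ are injective, and they agree on $H$. Their images contain $MN/M$, which has finite index in $K$.
\end{proof}

\begin{remark}
The following example shows the determinant at work. Let $N=\langle t\rangle$ be infinite cyclic, and let $G_1=\langle a\rangle$ and $G_2=\langle b\rangle$ with $a^2=b^2=t$. They act freely, with constant labelling, on two copies of $N$ through the monomial matrices
\[
a=\begin{pmatrix}0&t\\1&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&1\\t&0\end{pmatrix}.
\]
The element $u=ab^{-1}=\operatorname{diag}(t,t^{-1})$ has infinite order modulo $N$, so $P=\langle u\rangle\rtimes\langle a\rangle$ is not itself a completion. Here $C=N\times\langle u\rangle$ and $\theta(u)=u^2$. Thus $M=\langle u^2\rangle$ and $K\cong\mathbb Z/2\times\mathbb Z$.
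\end{remark}

For virtual retracts, the labelled action is already at hand.

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $L$ be a finite index subgroup of $G$ that retracts onto $N$. After intersecting with $H$, we may assume that $L\leq H$. The kernel $F$ of the retraction and $N$ are normal in $L$, with $L=NF$ and $N\cap F=\{1\}$. So $F$ centralizes $N$, and $\lambda(gF)=\alpha(g)$ is a well-defined labelling of the action of $G$ on $X=G/F$. The normal subgroup $N$ acts freely on $X$, and its orbits correspond to the finitely many cosets $NgF=gL$.

In particular $N$ embeds in the image $P$ of $G$ in $\sym(X)$, and Lemma~\ref{lem:det} applies to $P$. Let $M\lhd G$ be the preimage of the subgroup it provides. Then $M\cap N=\{1\}$ and $[G:MN]<\infty$. Since $M$ preserves the $N$-orbit $L/F$, we have $M\leq L\leq H$. Finally, $M\cong MN/N$ is finitely generated because $MN/N$ has finite index in $G/N$.
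\end{proof}

\end{document}
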